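\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Mean values of long Dirichlet polynomials via positivity]
{Mean values of long Dirichlet polynomials\\ via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heap's asymptotic formulae, on the Riemann hypothesis,
for the moments of long weighted Dirichlet polynomials over prime powers. The
class of weights, the range of lengths and the uniformity in the order of the
moment are unchanged. The original proof rests on the Selberg--Tsang
approximation to $\log\zeta(\frac12+it)$. Ours needs only the explicit formula,
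which we use to bound the tail of a long polynomial pointwise by a short
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The $2k$th moment over $[T,2T]$ of a Dirichlet polynomial of length $X$ is given
by its diagonal terms as long as $X^k=o(T)$, by the mean value theorem of
Montgomery and Vaughan \cite{MV}. Past this point the off-diagonal terms may
matter, and the general method for evaluating them, due to Goldston and Gonek
\cite{GGlong}, takes the additive correlations of the coefficients as its input.
For polynomials over primes this input is a strong form of the
Hardy--Littlewood conjectures.

Heap \cite{Heap} found that for the weighted polynomials
\[
D(t)=\sum_{2\le n\le X}\frac{\Lambda(n)V(\log n)}{n^{1/2+it}\log n}
\]
the Riemann hypothesis (RH) can stand in for these conjectures. The purpose of
this paper is to give a simpler proof of his result. To describe the admissible
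weights $V=V_X$, let $X\ge2$ and write $\widehat f(z)=\int_\R f(u)e^{iuz}\,du$.
The requirements are these.

\begin{enumerate}[(i)]
\item $V$ is real, even and bounded, and vanishes outside $[-\log X,\log X]$.
\item For some $m\ge2$, the estimate
$\widehat V(z/i)\ll X^{\Re z}|\Im z|^{-m}$ holds as $\Im z\to\infty$ with
$\Re z$ fixed.
\item $\widehat V(y)\ll \log X/(1+y^2\log^2X)$ for all real $y$.
\end{enumerate}

An example, with $m=2$, is $V(u)=\max(1-|u|/\log X,0)$. As in \cite{Heap}, the
conditions are understood uniformly in $X$, and $V$ is given at every point by
Fourier inversion, so that it is continuous. Throughout, $T$ is large. Implied
constants, and the constant $C$ (which may change from line to line), depend at
most on $m$, on the constants in (i)--(iii) and on the number $\theta$ below. In
particular they do not depend on $k$ or $X$.

\begin{thm}[{Heap \cite[Theorem 1]{Heap}}]\label{main}
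Assume RH. Let $V$ satisfy \textup{(i)--(iii)}, let $X\le T^{2m}$, and fix
$0<\theta<1/100$. Put
\[
\sigma_k^2=\sum_{p\le T^{\theta/k}}\frac{V(\log p)^2}{p}.
\]
If $k\in\N$, then
\[
\frac1T\int_T^{2T}|D(t)|^{2k}\,dt
=k!\,\sigma_k^{2k}+O\big((Ck)^{4k}(\log\log T)^{k-1/2}\big).
\]
If $k\in\frac12\N$ and $\mathfrak F$ is either $\Re$ or $\Im$, then
\[
\frac1T\int_T^{2T}\big(\mathfrak F D(t)\big)^{2k}\,dt
=c_k\,\sigma_k^{2k}+O\big((Ck)^{4k}(\log\log T)^{k-1/2}\big),
\]
where $c_k=(2k)!/(2^{2k}k!)$ for $k\in\N$ and $c_k=0$ otherwise.
\end{thm}

A formalised proof of RH has recently been announced; see the account by Banks
\cite{Banks}. We make no use of it and keep RH as a hypothesis.

The only earlier proof of Theorem \ref{main} that we know of is the original one.
There $D(t)$ is written, by contour integration and a truncation, as an average
of $\log\zeta(\frac12+i(t+y))$ over $y$. The problem becomes one about moments of
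$\log\zeta$ with $2k$ shifts, and these are computed from Selberg's mean
approximation of $\log\zeta$ by a short prime sum \cite{Sel46}, in the uniform
version of Tsang \cite[Theorem 5.1]{Tsang}. That theorem carries most of the
weight. It is the hard part of Selberg's central limit theorem, and even on RH it
has to cope with the logarithmic singularities at the zeros.

The polynomial $D(t)$ has no such singularities, and our proof never introduces
them. We use neither $\log\zeta$ nor shifted moments, and we quote no mean value
theorem. The arithmetic inputs are the Guinand--Weil explicit formula and
Mertens' estimates.

The argument is as follows. Let $R(t)$ be the part of $D(t)$ with $n$ beyond
about $e^L$, cut off smoothly, and let $\lambda=(\log T)/L$. The explicit formula
turns $R(t)$ into a sum over the zeros $\frac12+i\gamma$, which we bound term by
term by a multiple of
\[
Z(t)=\sum_\gamma\frac1{1+L^2(\gamma-t)^2}.
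\]
Now $1/(1+y^2)$ is comparable to the Fourier transform of a function supported in
$[-1,1]$. So the same formula, read in the other direction, bounds $Z(t)$ in
terms of a polynomial $M(t)$ of length $e^L$. The outcome is the pointwise
inequality
\[
R(t)\ll\lambda^2+\lambda|M(t)|.
\]
With $e^L=T^{\theta/k}$, only short polynomials are left to integrate.

The ingredients have precedents. That the explicit formula should make a long
prime sum close to a short one on average is the heuristic in the introduction
of \cite{Heap}, though the proof there takes the other route. Controlling $Z(t)$
by a short polynomial goes back to Selberg \cite{Sel44}, and majorants with
compactly supported transform were used in the explicit formula by Goldston and
Gonek \cite{GG} and by Chandee and Soundararajan \cite{CS}. Closest to our
argument is the work of Rodgers \cite[Section 2]{Rodgers} on tail bounds for
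counts of zeros. It contains a version of Lemma \ref{zeros} with a different
kernel, and it uses that kernel to dominate a truncation error arising from
$\zeta'/\zeta$. Lemma \ref{short} is a standard computation going back to Selberg
\cite{Sel46}; compare \cite[Lemma 3]{Sound}. We prove both lemmas in full. What we
add is the observation that the whole tail of $D(t)$ can be dominated in this way.

\section{Explicit formulae}\label{explicit}

In this section we assume RH and suppose that
\[
T\le t\le 2T,\qquad \tfrac12\le L\le\log T,\qquad
\lambda=\frac{\log T}{L}\ge1 .
\]
All estimates are uniform in $t$ and $L$. Sums over $\gamma$ run over the
non-trivial zeros $\frac12+i\gamma$ of $\zeta(s)$, counted with multiplicity.

We need the Guinand--Weil formula in the following form; see
\cite[Theorem 5.12]{IK} or \cite[Lemma 4]{CC}. If $h$ is analytic and
$O((1+|z|)^{-2})$ in the strip $|\Im z|\le1$, then
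\begin{equation}\label{GW}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}
\big(\check h(\log n)+\check h(-\log n)\big)
=h(\tfrac i2)+h(-\tfrac i2)-\sum_\gamma h(\gamma)
+\frac1{2\pi}\int_\R h(y)\Omega(y)\,dy,
\end{equation}
where $\check h(u)=\frac1{2\pi}\int_\R h(y)e^{-iuy}\,dy$ and
$\Omega(y)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iy}2)-\log\pi$. (The formula
is often stated for $h$ real on $\R$. The general case follows by linearity.)

\begin{lem}\label{formula}
Let $f$ be continuous and compactly supported, with
$|\widehat f(y)|\le B/(1+L^2y^2)$ for all real $y$. Then
\[
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}
\big(f(\log n)n^{-it}+f(-\log n)n^{it}\big)
=\sum_\pm\widehat f(-t\pm\tfrac i2)-\sum_\gamma\widehat f(\gamma-t)+O(B\lambda).
\]
\end{lem}

\begin{proof}
The function $(1+z^2)\widehat f(z)$ is entire of exponential type and bounded on
$\R$. By the Phragm\'en--Lindel\"of principle \cite[Theorem 6.2.4]{Boas} it is
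bounded in every horizontal strip. Hence \eqref{GW} applies to
$h(z)=\widehat f(z-t)$, for which $\check h(u)=f(u)e^{-iut}$. Stirling's formula
gives $\Omega(t+y)\ll\log T+\log(2+|y|)$, so the integral in \eqref{GW} is
\[
\ll B\int_\R\frac{\log T+\log(2+|y|)}{1+L^2y^2}\,dy\ll B\lambda. \qedhere
\]
\end{proof}

We first use this to pass from zeros to primes. Define
\[
M(t)=\frac1L\sum_{2\le n\le e^L}\frac{\Lambda(n)}{n^{1/2+it}}
\Big(1-\frac{\log n}L\Big)^2 .
\]

\begin{lem}\label{zeros}
We have $Z(t)\ll\lambda+|M(t)|$.
\end{lem}

\begin{proof}
Take $f(u)=L^{-1}\max(1-|u|/L,0)^2$. Then $\widehat f(z)=K(Lz)$, where
\[
K(z)=2\int_0^1(1-u)^2\cos(uz)\,du=\frac{4(z-\sin z)}{z^3}.
\]
On the real line $K(y)$ is continuous, strictly positive and asymptotic to
$4/y^2$ at infinity, so $K(y)\asymp1/(1+y^2)$. The formula for $K$ also gives
$\widehat f(-t\pm\frac i2)\ll e^{L/2}/T^2\ll1$. As the $\gamma$ are real,
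Lemma \ref{formula} yields
\[
Z(t)\ll\sum_\gamma K\big(L(\gamma-t)\big)=-2\Re M(t)+O(\lambda). \qedhere
\]
\end{proof}

Next we separate the tail of $D(t)$. Fix once and for all a smooth function
$\eta:\R\to[0,1]$ with $\eta(u)=0$ for $u\le\frac12$ and $\eta(u)=1$ for $u\ge1$.
Put
\[
g(u)=\frac{V(u)\eta(u/L)}{u},\qquad
R(t)=\sum_{n\ge2}\frac{\Lambda(n)g(\log n)}{n^{1/2+it}},
\]
with $g(0)=0$. Thus $g$ is continuous, has compact support, and vanishes for
$u\le L/2$.

\begin{lem}\label{transform}
Suppose that $X\le T^{2m}$. Then
\[
\widehat g(y)\ll\frac{\lambda}{1+L^2y^2}\quad(y\in\R),
\qquad\qquad \widehat g(-t\pm\tfrac i2)\ll1.
\]
\end{lem}

\begin{proof}
We may assume that $\log X\ge L/2$, since otherwise $g=0$. The fixed smooth
function $\eta(u)/u$ lies in $L^2(\R)$, and so do all its derivatives. By
Plancherel's theorem and the Cauchy--Schwarz inequality we can therefore write
\[
\frac{\eta(u)}u=\int_\R\kappa(v)e^{iuv}\,dv,\qquad\text{where}\quad
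\int_\R(1+|v|)^j|\kappa(v)|\,dv<\infty\ \text{ for every } j.
\]
Consequently, for all complex $z$,
\begin{equation}\label{conv}
\widehat g(z)=\frac1L\int_\R\kappa(v)\,\widehat V(z+v/L)\,dv .
\end{equation}
We estimate the integrand using the inequality $1+|x|\le(1+|x+w|)(1+|w|)$.

For real $y$, condition (iii) and $\log X\ge L/2$ give
\[
\widehat V(y+v/L)\ll\frac{\log X}{(1+|Ly+v|)^2}
\le\frac{(1+|v|)^2\log X}{1+L^2y^2}.
\]
Since $\log X\le2m\log T$, the first claim follows from \eqref{conv}.

By (i) we have $\widehat V(y\pm\frac i2)\ll X^{1/2}$ for all real $y$, and
$|\widehat V(y\pm\frac i2)|$ depends only on $|y|$ because $V$ is real and even.
Together with (ii) on the line $\Re z=\frac12$, this gives
$\widehat V(y\pm\frac i2)\ll X^{1/2}(1+|y|)^{-m}$ for all real $y$. Hence
\[
\widehat V(-t+v/L\pm\tfrac i2)\ll X^{1/2}\,t^{-m}(1+|v|/L)^m\le(1+2|v|)^m,
\]
and the second claim also follows from \eqref{conv}.
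\end{proof}

The three lemmas give the inequality on which the paper rests.

\begin{prop}\label{key}
If $X\le T^{2m}$, then $R(t)\ll\lambda^2+\lambda|M(t)|$.
\end{prop}

\begin{proof}
Apply Lemma \ref{formula} with $f=g$. The left side is $R(t)$, since $g$ vanishes
on the negative axis. By Lemma \ref{transform} we may take $B\ll\lambda$, and the
right side is $\ll1+\lambda Z(t)+\lambda^2$. Now use Lemma \ref{zeros}.
\end{proof}

\section{Moment formulae: Proof of Theorem \ref{main}}

Write $\langle F\rangle=\frac1T\int_T^{2T}F(t)\,dt$ and
$\|F\|_r=\langle|F|^r\rangle^{1/r}$.

\subsection{Reduction to mixed moments}
All parts of the theorem come from a single formula.

\begin{prop}\label{mixed}
Under the hypotheses of Theorem \ref{main}, let $k\in\frac12\N$ and let
$a,b\ge0$ be integers with $a+b=2k$. Then
\[
\big\langle D^a\overline D{}^{\,b}\big\rangle
=\mathbf 1_{a=b}\,a!\,\sigma_k^{2k}
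+O\big((Ck)^{4k}(\log\log T)^{k-1/2}\big).
\]
\end{prop}

The case $a=b$ is the first assertion of Theorem \ref{main}. For the second,
expand
\[
(\Re D)^{2k}=\frac1{2^{2k}}\sum_{a+b=2k}\binom{2k}aD^a\overline D{}^{\,b},
\qquad
(\Im D)^{2k}=\frac1{2^{2k}}\sum_{a+b=2k}\binom{2k}a i^{\,b-a}
D^a\overline D{}^{\,b}.
\]
In each expansion the absolute values of the coefficients add up to $1$, so the
error term is unchanged. A term with $a=b$ occurs only when $k\in\N$, and its main
term is $2^{-2k}\binom{2k}kk!\,\sigma_k^{2k}=c_k\sigma_k^{2k}$. It remains to prove
the proposition.

\subsection{Short polynomials}

\begin{lem}\label{short}
Let $Y\ge1$, let $Q(t)=\sum_{p\le Y}\alpha(p)p^{-it}$ with complex coefficients,
and put $s^2=\sum_{p\le Y}|\alpha(p)|^2$. If $a,b\ge0$ are integers with
$Y^{a+b}\le T^{1/2}$, then
\[
\big\langle Q^a\overline Q{}^{\,b}\big\rangle
=\mathbf 1_{a=b}\,a!\,(s^{2a}-\Delta)+O(T^{-1/4}s^{a+b}),
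\]
where $\Delta=0$ if $a\le1$, and
$0\le\Delta\le a^2s^{2a-4}\sum_{p\le Y}|\alpha(p)|^4$ if $a\ge2$. In particular,
\begin{equation}\label{norm}
\|Q\|_{2q}\ll\sqrt q\,s\qquad\text{if $q\in\N$ and $Y^{2q}\le T^{1/2}$.}
\end{equation}
\end{lem}

\begin{proof}
Multiplying out gives terms
$\alpha(p_1)\cdots\alpha(p_a)\overline{\alpha(p_1')\cdots\alpha(p_b')}\,
(n'/n)^{it}$, where $n=p_1\cdots p_a$ and $n'=p_1'\cdots p_b'$. If $n\ne n'$, then
$|\log(n'/n)|\ge1/\max(n,n')$, so $|\langle(n'/n)^{it}\rangle|\le2Y^{a+b}/T$. Since
$\sum_{p\le Y}|\alpha(p)|\le Y^{1/2}s$, these terms contribute at most
$2T^{-1}Y^{3(a+b)/2}s^{a+b}\le2T^{-1/4}s^{a+b}$.

If $n=n'$, then $a=b$ and the second tuple of primes is a rearrangement of the
first. A tuple has at most $a!$ rearrangements, and exactly $a!$ if its entries are
distinct. For $a\ge2$, the tuples with a repeated entry contribute at most
$\binom a2s^{2a-4}\sum_{p\le Y}|\alpha(p)|^4$ to
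$s^{2a}=\sum|\alpha(p_1)\cdots\alpha(p_a)|^2$. This proves the formula, and
\eqref{norm} follows on taking $a=b=q$ and using $q!\le q^q$.
\end{proof}

\subsection{The long polynomial}

\begin{proof}[Proof of Proposition \ref{mixed}]
Put
\[
Y=T^{\theta/k},\qquad L=\max(\log Y,\tfrac12),\qquad q=\lceil k\rceil\le2k,
\qquad P(t)=\sum_{p\le Y}\frac{V(\log p)}{p^{1/2+it}}.
\]
Then Section \ref{explicit} applies with $\lambda\le k/\theta$, and
$Y^{2q}\le T^{4\theta}\le T^{1/2}$. Since $e^{1/2}<2$, the conditions $n\le Y$ and
$n\le e^L$ are equivalent for integers $n\ge2$, however large $k$ may be.

Write $D=P+A+R$. We claim that each of $A$ and $M$ has the form
$\sum_{2\le n\le Y}\beta(n)n^{-1/2-it}$, where $\beta$ is supported on prime powers
and
\[
\beta(n)\ll1,\qquad \beta(p)\ll\frac{\log p}L .
\]
For $M$ this is clear. For $A$, note that $D$ and $R$ have the same terms when
$n>e^L$, that $\beta(p)=-V(\log p)\,\eta((\log p)/L)$ for $p\le Y$, and that
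$\eta(u)\le2u$ for $u\ge0$.

Any polynomial of this form has $\|\cdot\|_{2q}\ll\sqrt k$. Indeed, the primes
contribute $O(\sqrt q)$ by \eqref{norm}, because
$\sum_{p\le Y}(\log p)^2/p\ll L^2$. The squares give
$\sum_{p\le\sqrt Y}\beta(p^2)p^{-1-2it}$, which contributes $O(\sqrt q)$ by
\eqref{norm} with $2t$ and $2T$ in place of $t$ and $T$. The higher powers are
$O(1)$ pointwise. Proposition \ref{key} now gives
\begin{equation}\label{approx}
\|D-P\|_{2k}\le\|A\|_{2q}+\|R\|_{2q}
\ll\sqrt k+\lambda^2+\lambda\sqrt k\ll k^2 .
\end{equation}
Also $\sigma_k^2\ll\sum_{p\le T}1/p\ll\log\log T$, so \eqref{norm} gives
$\|P\|_{2k}\le\|P\|_{2q}\ll\sqrt{k\log\log T}$.

Replacing the $2k$ factors one at a time, we have
\[
\big|D^a\overline D{}^{\,b}-P^a\overline P{}^{\,b}\big|
\le2k\,|D-P|\,\big(|P|+|D-P|\big)^{2k-1}.
\]
By H\"older's inequality and \eqref{approx}, the mean of the right side is at most
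\[
2k\,\|D-P\|_{2k}\big(\|P\|_{2k}+\|D-P\|_{2k}\big)^{2k-1}
\le2k\cdot Ck^2\big(Ck^2\sqrt{\log\log T}\big)^{2k-1},
\]
which is $\ll(Ck)^{4k}(\log\log T)^{k-1/2}$ after enlarging $C$.

Finally, apply Lemma \ref{short} to $P$, with $\alpha(p)=V(\log p)/\sqrt p$. Here
$s=\sigma_k$ and $\sum_p|\alpha(p)|^4\ll1$, so
\[
\big\langle P^a\overline P{}^{\,b}\big\rangle
=\mathbf 1_{a=b}\,a!\,\sigma_k^{2k}
+O\big(k^{k+2}(C\log\log T)^{k-2}+T^{-1/4}(C\log\log T)^k\big).
\]
Both error terms are $\ll(Ck)^{4k}(\log\log T)^{k-1/2}$. This proves
Proposition \ref{mixed}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
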